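\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Eigenvalue means of Laplacians on spheres via a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
We give short proofs of the three-term expansions and the sharp shifted bounds of Buoso, Luzzini, Provenzano and Stubbe for Laplacian eigenvalues on spheres, hemispheres and their domains. Up to a constant, the square of the first Riesz-mean of $\mathbb S^d$ is a product of $d+2$ numbers whose average is exactly $z+d(2d-1)/12$. The upper bound is therefore the arithmetic-geometric mean inequality, and the expansion measures the defect in that inequality. The lower bound follows from Bernoulli's inequality. We also correct a sign in the expansions on the hemisphere and close a gap in the proof of the Berezin-Li-Yau inequality for domains of $\mathbb S^2_+$.

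\medskip\noindent
{\bf Keywords:} eigenvalues; spheres and hemispheres; Riesz-means; Berezin-Li-Yau inequality; semiclassical expansions.

\medskip\noindent
{\bf 2020 Mathematics Subject Classification:} 58C40, 35P15, 35P20.

\section{Introduction}

P\'olya conjectured that, on a Euclidean domain, Weyl's term lies above the Dirichlet counting function and below the Neumann one. The integrated form of this statement is a theorem of Berezin \cite{Be}, Li and Yau \cite{LY} and Kr\"oger \cite{Kr}:
\[
\sum_j(z-\lambda_j(\Omega))_+\le L^{class}_{1,d}|\Omega|z^{1+\frac d2}\le\sum_j(z-\mu_j(\Omega))_+ .
\]
On the sphere $\mathbb S^d$ the first inequality needs a correction, because of the eigenvalue $0$. Moreover, all geodesics are closed, so the lower order terms in Weyl's law oscillate \cite{SV}.

Strichartz \cite{St} compared eigenvalue sums of a domain with those of the whole sphere, and found the upper and lower limits of the remainder for the latter. Ilyin and Laptev \cite{IL} proved Kr\"oger's inequality on $\mathbb S^d$. P\'olya-type inequalities on hemispheres were studied by B\'erard and Besson \cite{BB} and by Freitas, Mao and Salavessa \cite{FMS}. Buoso, Luzzini, Provenzano and Stubbe \cite{BLPS} then obtained three-term expansions of the counting functions and Riesz-means of $\mathbb S^d$ and of the hemisphere $\mathbb S^d_+$. They also proved that the first Riesz-mean $R_1$ of $\mathbb S^d$ satisfies
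\begin{equation}\label{main}
z^{1+\frac d2}\left(1+\frac{d(d^2-4)}{12z}\right)\le\frac{R_1(z)}{L^{class}_{1,d}|\mathbb S^d|}\le\left(z+\frac{d(2d-1)}{12}\right)^{1+\frac d2},
\end{equation}
where both corrections are optimal, and they extended these bounds to domains. Their expansions are computed by multiplying out Stirling series. Each bound in \eqref{main} is proved by a study of critical points between consecutive eigenvalues, followed by the study of an auxiliary function. We know of no other proof of these results.

Our first aim is to obtain all of this without Gamma function asymptotics and without critical points. We prove the expansions (Theorems \ref{exp-sphere} and \ref{exp-hemi}), the bounds \eqref{main} (Theorem \ref{bounds}), their extension to domains (Theorem \ref{domains}), and a shifted form of the Berezin-Li-Yau inequality on $\mathbb S^d_+$ (Theorem \ref{bly-hemi}). This covers every theorem of \cite[Section 4]{BLPS} for all $d\ge2$, with one sign corrected (Remark \ref{sign}). Our second aim is the Berezin-Li-Yau inequality for domains of $\mathbb S^2_+$ \cite[Theorems 3.2.4 and 3.2.5]{BLPS}, which needs a different argument (Theorem \ref{bly2} and Remark \ref{gap}). References to \cite{BLPS} are to the arXiv version. We do not treat its further estimates in dimension two, its polyharmonic operators, or its sum rules.

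Several of our ingredients are known. The closed formula for $R_1$ is in \cite{BLPS}, and at the eigenvalues in \cite{IL}; see also \cite{St}. The reduction of a lower bound to the eigenvalues by convexity is from \cite{IL}. Pairing the factors of a rising factorial, and applying the arithmetic-geometric mean inequality to such pairs after maximizing in $z$, is done in \cite{BLPS}; related bounds for rising factorials are in \cite{FMS}. Our observation is that the factor depending linearly on $z$ should be kept in the product and counted twice. The average of the factors is then exactly $z$ plus the optimal shift, and nothing is left to maximize. The boundary term of the hemisphere is the same product with one factor removed.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:d} contains the product formula and its consequences in every dimension. Section \ref{sec:2} deals with domains of $\mathbb S^2_+$.

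\section{Preliminaries and notation}\label{sec:pre}

Throughout, $d\ge2$. We use the following classical facts (see \cite{BB} and \cite[Section 2]{FMS}). The energy levels of $\mathbb S^d$ are $\lambda_{(l)}=l(l+d-1)$, $l\ge0$. On the open hemisphere $\mathbb S^d_+$, the level $\lambda_{(l)}$ has Neumann multiplicity $\binom{l+d-1}{d-1}$ and Dirichlet multiplicity $\binom{l+d-2}{d-1}$. Its multiplicity $m_{l,d}$ on $\mathbb S^d$ is the sum of these two numbers. For a real orthonormal basis $\{Y_l^m\}_m$ of the eigenspace in $L^2(\mathbb S^d)$,
\begin{equation}\label{add}
\sum_m(Y_l^m)^2=\frac{m_{l,d}}{|\mathbb S^d|},\qquad \sum_m|\nabla Y_l^m|^2=\frac{\lambda_{(l)}m_{l,d}}{|\mathbb S^d|},
\end{equation}
since both sums are invariant under rotations.

Let $N(z)=\#\{j:\lambda_j\le z\}$ and $R_1(z)=\sum_j(z-\lambda_j)_+=\int_0^zN$ be the counting function and the first Riesz-mean of $\mathbb S^d$. We write $N^\pm$ and $R_1^\pm$ for those of $\mathbb S^d_+$, where $+$ stands for Neumann and $-$ for Dirichlet conditions. Thus $N=N^++N^-$. For a domain $\Omega$ we write $R_1^\pm(z;\Omega)$, and in the Neumann case we assume that $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$. The semiclassical constants are given by
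\[
L^{class}_{0,d}|\mathbb S^d|=\frac2{d!},\qquad L^{class}_{1,d}=\frac2{d+2}L^{class}_{0,d}.
\]

For $z\ge0$ define $w\ge0$ by $w(w+d-1)=z$, and set
\[
L=\lfloor w\rfloor,\qquad \psi=w-L-\tfrac12,\qquad x=L(L+d).
\]
Then $\lambda_{(L)}\le z<\lambda_{(L+1)}$, and
\begin{equation}\label{Lz}
L+\tfrac d2=\sqrt{z+\tfrac{(d-1)^2}4}-\psi,\qquad z-x=2\psi\sqrt z+O(1).
\end{equation}
Summing the multiplicities gives
\begin{equation}\label{count}
d!\,N^-(z)=p_L,\qquad d!\,N^+(z)=p_{L+1},\qquad\text{where } p_l=l(l+1)\cdots(l+d-1).
\end{equation}
Multiplying $p_l$ by itself in reverse order, we find
\begin{equation}\label{pair}
p_l^2=\prod_{j=0}^{d-1}(\lambda_{(l)}+a_j),\qquad a_j=j(d-1-j),\qquad\sum_{j=0}^{d-1}a_j=\frac{d(d-1)(d-2)}6 .
\end{equation}

\section{The sphere $\mathbb S^d$ and the hemisphere $\mathbb S^d_+$}\label{sec:d}

\subsection{A product formula}

Consider the two step functions of $z$
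\[
S_{d-1}=(L+1)\cdots(L+d-1),\qquad S_d=\left(L+\tfrac d2\right)S_{d-1},
\]
and for $n\in\{d-1,d\}$ put $T_n(z)=\frac{n+2}2\int_0^zS_n$. By \eqref{count}, $d!\,N^\pm=S_d\pm\frac d2S_{d-1}$. Integration gives
\begin{equation}\label{RT}
\frac{R_1}{L^{class}_{1,d}|\mathbb S^d|}=T_d,\qquad
\frac{R_1^\pm}{L^{class}_{1,d}|\mathbb S^d_+|}=T_d\pm\frac{d(d+2)}{2(d+1)}\,T_{d-1}.
\end{equation}

\begin{lemma}\label{key}
For $n\in\{d-1,d\}$ and $z\ge0$ we have $T_n=S_ny_n$, where $y_n=z+\frac n2(z-x)$. At the energy levels,
\begin{equation}\label{node}
T_d(\lambda_{(l)})=\left(\lambda_{(l)}+\tfrac{d(d-2)}4\right)p_l .
\end{equation}
\end{lemma}

\begin{proof}
Both $T_n$ and $S_ny_n$ vanish at $0$ and have slope $\frac{n+2}2S_n$ between energy levels. So it is enough to check that $S_ny_n$ is continuous at $z=\lambda_{(l)}=lk$, where $l\ge1$ and $k=l+d-1$. As $L$ passes from $l-1$ to $l$,
\[
x\text{ jumps from } z-k\text{ to } z+l,\qquad S_{d-1}\text{ jumps from } p_l/k\text{ to } p_l/l .
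\]
Hence $S_{d-1}y_n$ jumps from $p_l(l+\frac n2)$ to $p_l(k-\frac n2)$. For $n=d-1$ these values agree. For $n=d$ they are to be multiplied by $L+\frac d2$, that is, by $k-\frac d2$ and $l+\frac d2$ respectively. Both limits then equal $p_l(l+\frac d2)(k-\frac d2)$, which is the right-hand side of \eqref{node}.
\end{proof}

Put $c_j=j(d-j)$ for $1\le j\le d-1$, and $c_d=d^2/4$. Since $(L+j)(L+d-j)=x+c_j$ for $j<d$ and $(L+\frac d2)^2=x+c_d$, the lemma says that
\begin{equation}\label{prod}
\boxed{\,T_n^2=(x+c_1)\cdots(x+c_n)\cdot y_n\cdot y_n\,}
\end{equation}
These $n+2$ factors are non-negative, because $y_n=T_n/S_n$. \emph{In their sum $x$ cancels}: the sum is $(n+2)z+\sigma_n$, where $\sigma_n=c_1+\dots+c_n$. In particular
\begin{equation}\label{sigma}
\sigma_d=\frac{d(d^2-1)}6+\frac{d^2}4=(d+2)z_d,\qquad z_d:=\frac{d(2d-1)}{12}.
\end{equation}

\subsection{The sphere $\mathbb S^d$}

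\begin{thm}\label{exp-sphere}
As $z\to\infty$,
\[
\frac{R_1(z)}{L^{class}_{1,d}|\mathbb S^d|z^{1+\frac d2}}=1+\frac{d(d+2)}2\left(\frac14-\psi^2+\frac{d-2}6\right)z^{-1}+O(z^{-\frac32}).
\]
\end{thm}

\begin{proof}
Write the factors in \eqref{prod} as $z+\delta_i$, so that $\sum_i\delta_i=\sigma_n$. By \eqref{Lz}, the first $n$ of the $\delta_i$ are $-2\psi\sqrt z+O(1)$, and the last two are $n\psi\sqrt z+O(1)$. Thus $\sum_i\delta_i^2=2n(n+2)\psi^2z+O(\sqrt z)$. Using $\log(1+t)=t-\frac12t^2+O(|t|^3)$, we get
\begin{equation}\label{Texp}
\frac{T_n(z)}{z^{1+\frac n2}}=\exp\left(\frac12\sum_i\log\Big(1+\frac{\delta_i}z\Big)\right)=1+\frac{\sigma_n-n(n+2)\psi^2}{2z}+O(z^{-\frac32}).
\end{equation}
Take $n=d$, use \eqref{RT} and \eqref{sigma}, and note that $\frac{2d-1}{12}=\frac14+\frac{d-2}6$.
\end{proof}

\begin{thm}\label{bounds}
Let $A=d(d^2-4)/12$. For all $z\ge0$,
\[
z^{\frac d2}(z+A)\le\frac{R_1(z)}{L^{class}_{1,d}|\mathbb S^d|}\le(z+z_d)^{1+\frac d2}.
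\]
\end{thm}

\begin{proof}
The middle term is $T_d$. By \eqref{prod} and \eqref{sigma}, $T_d^2$ is a product of $d+2$ non-negative numbers with average $z+z_d$. The arithmetic-geometric mean inequality gives the upper bound.

The function $z^{d/2}(z+A)$ is convex, and $T_d$ is affine between energy levels. So it suffices to prove the lower bound at $z=\lambda_{(l)}$. The case $l=0$ is trivial. For $l\ge1$, \eqref{node} and \eqref{pair} give, with $a=d(d-2)/4$,
\[
\frac{T_d(z)}{z^{1+\frac d2}}=\Big(1+\frac az\Big)\prod_{j=0}^{d-1}\Big(1+\frac{a_j}z\Big)^{\frac12},\qquad a+\frac12\sum_{j=0}^{d-1}a_j=A .
\]
If $d=2$, then $a=a_j=A=0$. If $d\ge3$, then $a$ and all $a_j$ are at most $\frac{(d-1)^2}4=a+\frac14\le\frac{d+2}3a=A$. Bernoulli's inequality
\[
1+\frac bz\ge\Big(1+\frac Az\Big)^{b/A},\qquad 0\le b\le A,
\]
applied to each factor shows that the product is at least $1+A/z$.
\end{proof}

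\begin{rem}
Neither constant can be improved. In Theorem \ref{exp-sphere} the coefficient of $z^{-1}$ equals $A$ when $w$ is an integer, and equals $(1+\frac d2)z_d$ when $w-\frac12$ is an integer.
\end{rem}

\subsection{Domains in $\mathbb S^d$}

The passage to domains is the standard comparison with the whole sphere \cite{St,EHIS,IL}, attributed in \cite{BLPS} to Colin de Verdi\`ere and Gallot. We include its proof, which is used again in Section \ref{sec:2}.

\begin{thm}\label{domains}
For every domain $\Omega\subseteq\mathbb S^d$ and all $z\ge0$,
\[
R_1^-(z;\Omega)\le L^{class}_{1,d}|\Omega|(z+z_d)^{1+\frac d2},\qquad R_1^+(z;\Omega)\ge L^{class}_{1,d}|\Omega|z^{\frac d2}(z+A).
\]
Moreover, for all $k\ge1$ the Dirichlet eigenvalues satisfy
\[
\frac1k\sum_{j=1}^k\lambda_j(\Omega)\ge\frac d{d+2}\left(\frac k{L^{class}_{0,d}|\Omega|}\right)^{\frac2d}-z_d .
\]
\end{thm}

\begin{proof}
Let $u_j$ be orthonormal Dirichlet eigenfunctions, extended by zero, and let $\Pi_l$ be the projection onto the $l$-th eigenspace of $\mathbb S^d$. Then
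\begin{equation}\label{proj}
z-\lambda_j(\Omega)=\sum_l(z-\lambda_{(l)})\|\Pi_lu_j\|^2,\qquad\sum_j\|\Pi_lu_j\|^2\le\frac{|\Omega|}{|\mathbb S^d|}\,m_{l,d},
\end{equation}
where the second relation follows from Bessel's inequality in $L^2(\Omega)$ and \eqref{add}. Taking positive parts and summing over $j$ gives $R_1^-(z;\Omega)\le\frac{|\Omega|}{|\mathbb S^d|}R_1(z)$.

Let $v_j$ be an orthonormal basis of Neumann eigenfunctions, with eigenvalues $\mu_j(\Omega)$. For $Y=Y_l^m$, the spectral theorem gives
\[
\int_\Omega\big(zY^2-|\nabla Y|^2\big)\le\sum_j(z-\mu_j(\Omega))_+\Big(\int_\Omega Yv_j\Big)^2 .
\]
Sum over all $Y_l^m$ with $\lambda_{(l)}\le z$. By \eqref{add} on the left and Bessel's inequality in $L^2(\mathbb S^d)$ on the right, $\frac{|\Omega|}{|\mathbb S^d|}R_1(z)\le R_1^+(z;\Omega)$.

Theorem \ref{bounds} now gives the first two claims. The first of them is trivially true for $-z_d\le z<0$ as well. For the last claim, apply it to $kz-\sum_{j\le k}\lambda_j(\Omega)\le R_1^-(z;\Omega)$, with $z$ chosen so that $L^{class}_{0,d}|\Omega|(z+z_d)^{d/2}=k$.
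\end{proof}

\subsection{The hemisphere $\mathbb S^d_+$}

\begin{thm}\label{exp-hemi}
As $z\to\infty$, with errors $O(z^{-3/2})$,
\begin{align*}
\frac{N^\pm(z)}{L^{class}_{0,d}|\mathbb S^d_+|z^{\frac d2}}&=1\pm d\Big(\frac12\mp\psi\Big)z^{-\frac12}+\frac{d(d-1)}2\left(\Big(\frac12\mp\psi\Big)^2+\frac{d-2}6\right)z^{-1},\\
\frac{R_1^\pm(z)}{L^{class}_{1,d}|\mathbb S^d_+|z^{1+\frac d2}}&=1\pm\frac{d(d+2)}{2(d+1)}z^{-\frac12}+\frac{d(d+2)}2\left(\frac14-\psi^2+\frac{d-2}6\right)z^{-1},
\end{align*}
and on the whole sphere
\[
\frac{N(z)}{L^{class}_{0,d}|\mathbb S^d|z^{\frac d2}}=1-d\psi z^{-\frac12}+\frac{d(d-1)(12\psi^2+2d-1)}{24}z^{-1}.
\]
\end{thm}

\begin{proof}
By \eqref{Texp}, $T_{d-1}=z^{(d+1)/2}(1+O(z^{-1}))$. So the second formula follows from \eqref{RT} and Theorem \ref{exp-sphere}.

By \eqref{count}, $d!\,N^\pm$ is the product of the numbers $\eta+k$, where $\eta=L+\frac d2\pm\frac12$ and $k$ runs from $-\frac{d-1}2$ to $\frac{d-1}2$ in unit steps. These $k$ are symmetric about $0$ and $\sum k^2=d(d^2-1)/12$. Together with \eqref{Lz}, this gives
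\begin{align*}
d!\,N^\pm&=\eta^d-\frac{d(d^2-1)}{24}\eta^{d-2}+O(\eta^{d-4}),\\
\eta&=\sqrt z\Big(1+hz^{-\frac12}+\frac{(d-1)^2}{8}z^{-1}+O(z^{-2})\Big),\qquad h=\pm\tfrac12-\psi .
\end{align*}
By the binomial theorem,
\[
\frac{d!\,N^\pm}{z^{d/2}}=1+dhz^{-\frac12}+\frac{d(d-1)}2\Big(h^2+\frac{d-1}4-\frac{d+1}{12}\Big)z^{-1}+O(z^{-\frac32}).
\]
This is the first formula, and the third is its average over the two signs.
\end{proof}

\begin{rem}\label{sign}
The numbers $\frac d2$ and $\frac{d(d+2)}{2(d+1)}$ are the usual boundary coefficients $\frac14L^{class}_{\gamma,d-1}|\partial\mathbb S^d_+|/(L^{class}_{\gamma,d}|\mathbb S^d_+|)$ for $\gamma=0,1$. In \cite[Theorems 4.2.2 and 4.2.4]{BLPS} the third term of $R_1^\pm$ is printed with a minus sign. It must be a plus, as above: since $R_1^++R_1^-=R_1$, the two expansions have to average to that of Theorem \ref{exp-sphere}, which agrees with \cite[Theorem 4.1.1]{BLPS}.
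\end{rem}

The next bound contains the Berezin-Li-Yau inequality on $\mathbb S^d_+$ for $d\le5$.

\begin{thm}\label{bly-hemi}
For all $z\ge0$ we have $R_1^-(z)\le L^{class}_{1,d}|\mathbb S^d_+|\big(z+\frac{d(d-5)}6\big)_+^{1+d/2}$.
\end{thm}

\begin{proof}
If $L=0$, the left-hand side vanishes. If $L\ge1$, then \eqref{RT} and Lemma \ref{key} give
\[
\frac{R_1^-(z)}{L^{class}_{1,d}|\mathbb S^d_+|}=p_L\,y,\qquad y=z+\tfrac d2(z-\xi),\qquad\xi=(L+d)\Big(L+\frac1{d+1}\Big).
\]
By \eqref{pair}, $(p_Ly)^2$ is a product of $d+2$ non-negative numbers with sum
\[
(d+2)z+\tfrac{d(d-1)(d-2)}6-d(\xi-\lambda_{(L)}).
\]
Since $\xi-\lambda_{(L)}=L+\frac{L+d}{d+1}\ge2$, their average is at most $z+\frac{d(d-5)}6$. The arithmetic-geometric mean inequality concludes the proof.
\end{proof}

\section{Domains in $\mathbb S^2_+$}\label{sec:2}

The only property of a domain of $\mathbb S^2_+$ that we need is that it contains no pair of antipodal points. Such a domain can also be regarded as a domain of the projective plane, and for even $l$ inequality \eqref{parity} below is Strichartz's comparison \cite{St} on that space.

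\begin{thm}\label{bly2}
Let $\Omega\subset\mathbb S^2$ be a domain with $\Omega\cap(-\Omega)=\emptyset$, for instance $\Omega\subseteq\mathbb S^2_+$. For all $z\ge0$,
\[
R_1^-(z;\Omega)\le\frac{|\Omega|}{8\pi}\Big(z-\frac12\Big)^2\qquad\text{and}\qquad R_1^-(z;\Omega)\le\frac{|\Omega|}{8\pi}z^2 .
\]
\end{thm}

\begin{proof}
Let $u_j$ be as in \eqref{proj}, and let $\check u_j$ be its composition with the antipodal map. The two functions vanish outside disjoint sets, and $\Pi_k\check u_j=(-1)^k\Pi_ku_j$. Therefore
\[
\sum_k(-1)^k(z-\lambda_{(k)})\|\Pi_ku_j\|^2=\int_{\mathbb S^2}\big(zu_j\check u_j-\nabla u_j\cdot\nabla\check u_j\big)=0 .
\]
So the even and the odd degrees each contribute one half of the first sum in \eqref{proj}. Arguing as there, we obtain for every $l$
\begin{equation}\label{parity}
R_1^-(z;\Omega)\le\frac{|\Omega|}{2\pi}\sum_{k\equiv l\ (\mathrm{mod}\ 2)}(2k+1)\big(z-k(k+1)\big)_+ .
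\end{equation}
Now take $z=\lambda_{(l)}$, and let $g(k)=\frac14(k+1)(k+2)(2z-k(k+3))$. Then $g(k)-g(k-2)=(2k+1)(z-k(k+1))$ and $g(-1)=g(-2)=0$. So the sum in \eqref{parity} telescopes to $g(l)=\frac14z(z-2)$. By \eqref{node}, $R_1(z)=\frac12z^2$ at this $z$. Hence
\begin{equation}\label{nozero}
R_1^-(z;\Omega)\le\frac{|\Omega|}{4\pi}\big(R_1(z)-z\big)
\end{equation}
at every energy level. The left-hand side is convex and the right-hand side is affine between energy levels, so \eqref{nozero} holds for all $z\ge0$.

By Theorem \ref{bounds}, $R_1(z)-z\le\frac12(z+\frac12)^2-z=\frac12(z-\frac12)^2$. This proves the first bound, and the second one for $z\ge2$. For $z\le2$ we have $R_1(z)-z=0$.
\end{proof}

\begin{rem}\label{gap}
Inequality \eqref{nozero} is also the intermediate step in \cite[Theorem 3.2.4]{BLPS}. There it is deduced by bounding the sum of the squares of the Dirichlet eigenfunctions of $\mathbb S^2_+$ of degree $l$ by $\frac{2l+1}{4\pi}$. That bound requires normalization in $L^2(\mathbb S^2)$, whereas the variational step requires normalization in $L^2(\mathbb S^2_+)$. With the latter, the sum for $l=1$ equals $\frac3{2\pi}$ at the pole. The proof above recovers the missing factor $2$, so the statements themselves are correct.
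\end{rem}

\end{document}
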